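# Bulk, front and halo of a free Fermi gas released from a power-law trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-interacting fermions are prepared in a ground state of the potential $|\mathbf X|^a$ in dimension $d$, and the potential is switched off. We obtain pointwise asymptotics of the density for a large fermion number $N$, uniformly in time from the classical time scale of the trap up to infinity. The cloud has a Thomas–Fermi bulk, a quantum front and, unless $a$ is an even integer, an algebraic halo. For $a>1$ the edge exponent at finite time is $d/2$. The late-time exponent $d/a$ reaches the front only after the time $p_F^{2/(a+1)}$, where $p_F$ is the Fermi momentum. We derive the crossover function and the mean number of fermions outside the moving edge at all these times. For $d\ge2$, the halo gives the farthest fermion a Fréchet law with index $2a+d+1$.

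## 1. Introduction

Time-of-flight imaging is the standard probe of momenta in ultracold gases. The trap is switched off, and the cloud is photographed once it has grown much larger than its initial size. For an ideal Fermi gas, the resulting picture is expected to be a projection of the Thomas–Fermi droplet in phase space (see [1] and references therein).

Luck and Krapivsky [2] recently worked out this projection for isotropic power-law traps. Taking the limit $t\to\infty$ first, and using semi-classical arguments, they found the profile

$$\rho_N(\mathbf X;t)\propto\left(1-\frac{|\mathbf X|^2}{(p_Ft)^2}\right)^{d/a}\qquad(|\mathbf X|<p_Ft).\tag{1.1}$$

They computed the mean number $N_{\rm out}$ of fermions outside the moving edge for the harmonic and square wells in one dimension, and left the general case open.

Several facts about the edge are known in other settings. Before release, the edge in a smooth trap is described by Airy functions in any dimension [3], and this has been proved by Deleporte and Lambert [4]. In one dimension, formal expansions indicate that the Airy form survives a quench [5, 6]. For $d=1$ and even $a$, Le Doussal, Majumdar and Schehr [7] argued that the edge of the momentum distribution involves higher-order Airy functions instead. A singularity of the potential is also known to give each bound state a power-law tail at very large momentum [8]. To our knowledge, no earlier work connects the finite-time and infinite-time edges, or gives the density of the Fermi sea at an arbitrary distance beyond the edge.

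In the present work we let $N$ and $t$ grow at arbitrary relative rates, and we prove all the asymptotic formulas. We find that the two limits do not commute at the edge, and that the cloud extends beyond the ball in (1.1).

The plan and the main results are as follows. Section 2 introduces the classical time scale $T$, the effective Planck constant $h\asymp N^{-1/d}$, and the density $f$ of the reduced velocity $\mathbf v=\mathbf X/(p_Ft)$. The classical edge lies at $v=v_*(t)\ge1$, and is smeared over a width $w(t)$. For $a>1$ we treat all times $t\gtrsim T$. For $a\le1$ we treat $t\ge T/s_0$, with $s_0<1/2$.

Section 3 is devoted to the profile, which has three parts.

- **Bulk.** The time-dependent Thomas–Fermi formula holds pointwise whenever $v_*-v\gg w$ (see (3.2)). It contains (1.1) as a limit. For $a>1$ its edge exponent at finite time is $d/2$ (see (3.3)).
- **Front.** For $v-v_*=O(w)$ the density has a scaling form (see (3.6)). It is of Airy type for $t\ll t_*$, and otherwise belongs to a family of functions labelled by $t_*/t$, where
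$$t_*=p_F^{2/(a+1)}.\tag{1.2}$$
- **Halo.** Beyond the front, if $a$ is not an even integer, the density is independent of time in reduced units and reads (see (3.10))
$$f(\mathbf v)\sim C_{a,d}^2\,h^{2a}\int_{|\mathbf p|<1}\frac{d\mathbf p}{|\mathbf v-\mathbf p|^{2a+2d}\,(v^2-|\mathbf p|^2)^2}.\tag{1.3}$$

Section 4 deals with the fermions outside the moving edge. Their mean number is obtained with its exact prefactor at all the above times (see (4.1) and (4.2)). For $a>1$ it crosses over from order $N^{2(d-1)/(3d)}$ at $t\asymp T$ to order $N^{a(d-1)/((a+1)d)}$ at $t\gtrsim t_*$. In one dimension it tends to $1/(3\pi\sqrt3)$ for every $a>1$, as long as $t\ll t_*$. The law of the farthest fermion is given in (4.5). Section 5 contains a short discussion, and three appendices contain the technical estimates.

## 2. General setting

### 2.1. Reduced variables

We consider $N$ spinless fermions with one-body Hamiltonian $-\frac12\Delta+|\mathbf X|^a$, where $a>0$ and $d\ge1$. The mass, Planck's constant and the trap size are set to unity. The initial state is a Slater determinant of the $N$ lowest eigenstates, with an arbitrary filling of the last shell. The highest occupied level is $E_F=p_F^2/2$. We define

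$$L=E_F^{1/a},\qquad T=\frac L{p_F},\qquad h=\frac1{p_FL},\qquad s=\frac Tt .$$

In the variable $\mathbf x=\mathbf X/L$, and in units of $E_F$, the Hamiltonian is $H=-h^2\Delta+|\mathbf x|^a$. Its occupied eigenfunctions $\psi_n$ have energies $E_n\le1$. Weyl's law gives $N\asymp h^{-d}$.

The free propagator yields the exact formula

$$\rho_N(\mathbf X;t)=\frac{f(\mathbf v)}{(p_Ft)^d},\qquad f(\mathbf v)=\frac1{(2\pi h)^d}\sum_n|\langle\psi_n,e_{\mathbf v}\rangle|^2,\qquad e_{\mathbf v}(\mathbf x)=e^{i(\mathbf v\cdot\mathbf x-s|\mathbf x|^2/2)/h}.$$

The value $s=0$ gives the momentum distribution. We write $\mathbf v=v\mathbf e$ and take the unit vector $\mathbf e$ as first axis.

Conjugation by $e_{\mathbf v}$ turns $H$ into $\tilde H=G+D$, where

$$G=|\mathbf u|^2+|\mathbf x|^a,\qquad D=-h^2\Delta-2ih\,\mathbf u\cdot\nabla+ihsd,\qquad \mathbf u=\mathbf v-s\mathbf x.\tag{2.1}$$

Let $P$ be the projector onto the functions $\phi_n=\psi_n/e_{\mathbf v}$. These decay exponentially, so $P$ acts on bounded functions. The density is an $L^2$ norm:

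$$f(\mathbf v)=(2\pi h)^{-d}\,\|P1\|^2.\tag{2.2}$$

**Conventions.** We assume $0\le s\le s_0$, where $s_0$ is arbitrary for $a>1$, and $s_0<1/2$ for $a\le1$. We also fix an arbitrarily large velocity $v_0$. All limits are taken along sequences $h\to0$ in which $s$, $\mathbf v$ and the filling of the last shell may vary freely. Passing to subsequences, we may assume that every parameter has a limit, possibly infinite. The symbols $\lesssim$ and $\asymp$ denote bounds with constants independent of the position in the sequence, and $\sim$ means that the ratio tends to 1. Finally, $S_d$ is the area of the unit sphere, $\omega_d$ is the volume of the unit ball, and $\mathbb I$ denotes an indicator function or a spectral projector.

### 2.2. The classical edge

The largest reduced velocity allowed classically is

$$v_*=\max_{0\le r\le1}\left(\sqrt{1-r^a}+sr\right)=p_*+sr_*,\qquad p_*=\sqrt{1-r_*^a}.$$

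For $a>1$ the maximiser obeys $ar_*^{a-1}=2sp_*$. For $a\le1$, the bound $\sqrt{1-r^a}\le1-r/2$ gives $r_*=0$ and $v_*=1$. In both cases

$$p_*\asymp1,\qquad v_*-1\asymp r_*^a,\qquad s\lesssim(r_*+\ell)^{a-1}\quad(0<\ell\lesssim1).\tag{2.3}$$

Setting $\delta=v-v_*$ and $\mathbf y=\mathbf x-r_*\mathbf e$, we have

$$\begin{aligned}G-1&=B(\mathbf y)+2p_*\delta+\delta^2-2s\delta y_1,\\ B(\mathbf y)&=s^2|\mathbf y|^2+|r_*\mathbf e+\mathbf y|^a-r_*^a-2p_*sy_1.\end{aligned}\tag{2.4}$$

The size of $B$ is governed by the function

$$b(\ell)=\ell^2(r_*+\ell)^{a-2}.$$

Its logarithmic derivative $\ell b'/b$ lies between $a$ and 2, and $b(\ell)+r_*^a\asymp(r_*+\ell)^a$.

We have $B(\mathbf y)\gtrsim b(|\mathbf y|)$. For $a>1$ this follows from Taylor's formula, since the Hessian of $|\mathbf x|^a$ has eigenvalues $a(a-1)|\mathbf x|^{a-2}$ and $a|\mathbf x|^{a-2}$. For $a\le1$, use $B\ge|\mathbf y|^a-2s_0|\mathbf y|$ up to a radius slightly larger than 1, and $B\ge|\mathbf y|^a-1$ beyond it.

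It follows that, for $v\le v_0$ and suitable positive constants $c$ and $C$,

$$G-1\ge c\,b(|\mathbf y|)-C|\delta|,\qquad G-1\gtrsim\delta+b(|\mathbf y|)\quad\text{if }\delta\ge0.\tag{2.5}$$

For large $|\mathbf y|$ both bounds come from $G\ge|\mathbf x|^a$. For bounded $|\mathbf y|$ the first one is read off (2.4), and so is the second one for small $|\mathbf y|$. In the remaining range, $G\le1$ with $\delta\ge0$ would force $\delta=0$ by the definition of $v_*$, and then $\mathbf y=0$. Hence $G>1$ there, and compactness in $(s,\delta,\mathbf y)$ completes the proof.

### 2.3. The width of the front

The ratio

$$\sigma=\frac{t_*}t=2s\,(2h)^{(1-a)/(1+a)}$$

distinguishes two regimes.

In the **late regime**, $\sigma$ stays bounded. This is always so for $a\le1$. We then set

$$w=h\,(2h)^{-1/(a+1)}.\tag{2.6}$$

In the **early regime**, $\sigma\to\infty$. We then set

$$w=\left(\frac{h^2\alpha_\parallel}{2p_*}\right)^{1/3},\qquad \alpha_\parallel=s^2+\frac{a(a-1)}2r_*^{a-2},\qquad\alpha_\perp=s^2+\frac a2r_*^{a-2}.\tag{2.7}$$

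In both regimes we define

$$\lambda=\frac hw,\qquad \xi=\frac\delta w.$$

We have $r_*\lesssim\lambda$ in the late regime, $r_*\gg\lambda$ in the early one, and $w\asymp b(\lambda)$ in both.

### 2.4. Three localisation estimates

For $v\le v_0$, let $\ell$ be any length such that $b(\ell)\asymp\max(|\delta|,w)$, and set $\eta=h/(\ell\, b(\ell))$. Then

$$\lambda\lesssim\ell\lesssim1,\qquad\eta\lesssim1,\qquad\eta\asymp\frac\lambda{\ell|\xi|}\quad(|\xi|\ge1).\tag{2.8}$$

Let $\chi$ be a smooth radial cutoff with values in $[0,1]$, equal to 1 for $|\mathbf k|\le1/2$ and to 0 for $|\mathbf k|\ge1$. Put $\mu=v-1$. Whenever $\mu>0$ and $\mu\ge(v_*-1)/2$, we define

$$M=v^2-1,\quad r=\frac h\mu,\quad\Lambda=\frac{r^{a+d/2}}M,\quad\ell_c=c_0\min(\mu,1)^{1/a},\quad\chi_c=\chi\!\left(\frac{\mathbf x}{\ell_c}\right),$$

where $c_0$ is a small constant. The following estimates are proved in the appendices.

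**(a)** If $\xi$ is bounded above, then
$$\lim_{K\to\infty}\ \limsup_{h\to0}\ \ell^{-d/2}\big\|P\big(1-\chi(\mathbf y/K\ell)\big)\big\|=0 .$$

**(b)** If $\xi\ge1$, then for every $m$,
$$\|P(1-\chi_c)\|\lesssim\ell^{d/2}\eta^m\quad(v\le v_0),\qquad\|P(1-\chi_c)\|\lesssim(h/v)^m\quad(v\ge v_0).$$

**(c)** We have $\|P\chi_c\|\lesssim\Lambda$. If moreover $r/\ell_c\to0$ and $v$ has a finite limit, then $\Lambda^{-1}r^{d/2}(P\chi_c)(r\mathbf k)$ converges in $L^2$ to a function $\Psi(\mathbf k)$. Its Fourier transform $\hat\Psi=\int\Psi\, e^{-i\mathbf q\cdot\mathbf k}d\mathbf k$ is

$$\hat\Psi(\mathbf q)=-\frac{(2\pi)^dC_{a,d}}{|\mathbf q|^{a+d}}\,\frac{\mathbb I(\Omega\ge1)}{\Omega},\qquad\Omega=-\frac{2vq_1+(v-1)|\mathbf q|^2}{v+1},\tag{2.9}$$

where $v$ takes its limiting value, and

$$C_{a,d}=\frac{2^a\,\Gamma((a+d)/2)}{\pi^{d/2}\,\Gamma(-a/2)}.$$

This constant vanishes exactly when $a$ is an even integer.

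## 3. The profile of the cloud

### 3.1. Reduction to a limiting operator

We use a standard fact [9, Theorems VIII.20 and VIII.25]. Suppose that self-adjoint operators $\mathcal H_h$ and $\mathcal H$ have the common core $C_c^\infty$, and that $\mathcal H_hU\to\mathcal HU$ for each $U$ in this core. Then $\varphi(\mathcal H_h)\to\varphi(\mathcal H)$ strongly for every bounded continuous $\varphi$.

If 0 is not an eigenvalue of $\mathcal H$, squeezing between continuous functions extends this to functions with a jump at 0. In particular $\mathbb I(\mathcal H_h=0)\to0$ strongly, so the filling of the last shell plays no role.

We apply this to a positive multiple $\mathcal H_h$ of $\tilde H-1$, written in the variable $\mathbf k=\mathbf y/\ell$. Then $P$ converges strongly to $P_\infty=\mathbb I(\mathcal H<0)$. Estimate (a) shows that $P_\infty\chi(\mathbf k/K)$ is Cauchy in $L^2$ as $K\to\infty$, and that

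$$\lim_{h\to0}\ell^{-d}\|P1\|^2=\lim_{K\to\infty}\|P_\infty\chi(\mathbf k/K)\|^2.\tag{3.1}$$

### 3.2. The bulk

Let $\xi\to-\infty$. We choose $b(\ell)=|\delta|$ and $\mathcal H_h=(\tilde H-1)/|\delta|$. On test functions $D/|\delta|=O(\eta)$, which tends to zero.

By (2.3) and (2.4), the function $(G-1)/|\delta|$ converges locally uniformly, along a subsequence, to a function $\mathcal G(\mathbf k)$. If $r_*/\ell\to\infty$, this limit is a quadratic polynomial. If $r_*/\ell\to\zeta<\infty$, it is a polynomial of degree at most two plus a multiple of $|\mathbf k+\zeta\mathbf e|^a$.

By (2.5), $(G-1)/|\delta|$ tends to infinity with $|\mathbf k|$, uniformly in $h$. Since $\mathcal G$ is analytic except at one point, its zero set has measure zero.

The set $\{\mathcal G<0\}$ is not empty. If $\delta\to0$, then $\mathcal G(0)=-2p_*$. Otherwise, $G<1$ at $\mathbf x=(v/v_*)r_*\mathbf e$ for the limiting parameters.

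The operator $\mathcal H$ is multiplication by $\mathcal G$, so the right side of (3.1) is the volume of $\{\mathcal G<0\}$. We conclude that, **whenever $v_*-v\gg w$,**

$$f(\mathbf v)\sim\frac1{(2\pi h)^d}\,{\rm Vol}\big\{\mathbf x:\ |\mathbf v-s\mathbf x|^2+|\mathbf x|^a\le1\big\}.\tag{3.2}$$

Two limits of this formula follow from the form of $\mathcal G$. For $w\ll|\delta|\ll r_*^a$, the set is asymptotically an ellipsoid, and

$$f\sim\frac{\omega_d}{(2\pi h)^d}\,\frac{\big(2p_*(v_*-v)\big)^{d/2}}{\alpha_\parallel^{1/2}\,\alpha_\perp^{(d-1)/2}}.\tag{3.3}$$

For $s\to0$ and $1-v\gg w+r_*^a$, it is asymptotically a ball, and

$$f\sim\frac{\omega_d}{(2\pi h)^d}\,(1-v^2)^{d/a}.\tag{3.4}$$

The last formula is the profile (1.1) of [2], now with a range of validity. For $a>1$ and $t\ll t_*$, it gives way to the exponent $d/2$ in a layer of thickness $r_*^a\asymp(T/t)^{a/(a-1)}$.

### 3.3. The front

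Let $\xi$ have a finite limit. We choose $\ell=\lambda$ and $\mathcal H_h=(\tilde H-1)/(2p_*w)$. Equations (2.1) and (2.4) give

$$\mathcal H=-i\partial_{k_1}+W(\mathbf k)+\xi,\qquad W=\lim\frac{B(\lambda\mathbf k)}{2p_*w}.$$

In the early regime, Taylor's formula gives $W=k_1^2+(\alpha_\perp/\alpha_\parallel)|\mathbf k_\perp|^2$. In the late regime, $\lambda^a=2w$, $p_*\to1$ and $s^2\lambda^{2-a}\to0$. Up to a translation of $k_1$, which leaves (3.6) below unchanged, $W$ is then

$$W_\sigma(\mathbf k)=|\mathbf k|^a-\sigma k_1-\min_{\mathbf k'}\big(|\mathbf k'|^a-\sigma k_1'\big).\tag{3.5}$$

Here $\sigma$ takes its limiting value. It is 0 for $a<1$, and smaller than 1 for $a=1$.

As in [7], the limiting operator is solved by a change of phase:

$$\mathcal H=e^{-i\Phi}(-i\partial_{k_1}+\xi)\,e^{i\Phi},\qquad\Phi(\mathbf k)=\int_0^{k_1}W(k',\mathbf k_\perp)\,dk'.$$

It is therefore self-adjoint and has no eigenvalues. Since $W$ is locally bounded, truncation followed by mollification shows that $C_c^\infty$ is a core.

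We evaluate (3.1) by Plancherel's formula in $k_1$. For large $|k_1|$, the function $W$ increases monotonically to infinity. An integration by parts thus shows that the Fourier integrals converge, locally uniformly, when the cutoff is removed. We conclude that, **whenever $\xi$ has a finite limit,**

$$w^df(\mathbf v)\to\mathcal A_W(\xi)=\int\frac{d\mathbf k_\perp}{(2\pi)^{d-1}}\int_\xi^\infty dz\,\left|\int_{-\infty}^\infty\frac{dk_1}{2\pi}\,e^{i(zk_1+\Phi(\mathbf k))}\right|^2.\tag{3.6}$$

The integral over $\mathbf k_\perp$ is absent for $d=1$.

In the early regime this becomes

$$\mathcal A_W(\xi)=\left(\frac{\alpha_\parallel}{\alpha_\perp}\right)^{(d-1)/2}\int\frac{d\mathbf k_\perp}{(2\pi)^{d-1}}\int_{\xi+|\mathbf k_\perp|^2}^\infty{\rm Ai}(z)^2\,dz.\tag{3.7}$$

Up to its prefactor, this is the static edge density of [3], for every $a>1$. For $d=1$, the width (2.7) agrees with the general expression proposed in [6].

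In the late regime, (3.5) and (3.6) give the crossover function. Its special case with $\sigma=0$, $d=1$ and even $a$ is the density predicted in [7].

### 3.4. The halo

Let $\xi\ge1$. Writing $1=\chi_c+(1-\chi_c)$ in (2.2), and using (b), (c) and (2.8), we get for every $m$

$$f\lesssim\frac{h^{2a}}{\mu^{2a+d+2}}+\frac1{w^d\xi^m}\quad(v\le v_0),\qquad f\lesssim\frac{h^{2a}}{v^{2a+d+4}}\quad(v\ge v_0).\tag{3.8}$$

Now let $\xi\to\infty$ with $v\le v_0$. Since $\mu\asymp(\ell+r_*)^a$, we have

$$\frac r{\ell_c}\asymp\frac h{(\ell+r_*)^{a+1}}\lesssim\eta\to0,$$

so the convergence in (c) applies. The term bounded in (b) is $o(\Lambda)$ under either of the conditions

$$\delta\gtrsim r_*^a\qquad\text{or}\qquad\xi\ge h^{-\varepsilon}\ \text{ for some fixed }\varepsilon>0.\tag{3.9}$$

Indeed, the first condition gives $\Lambda\asymp\ell^{d/2}\eta^{a+d/2}$. The second gives $\eta\lesssim h^\varepsilon$, whereas $\Lambda\gtrsim h^{a+d/2}$. The first condition is automatic in the late regime.

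We therefore have $\|P1\|^2=\Lambda^2(\|\Psi\|^2+o(1))$. The region $\Omega\ge1$ is contained in $|\mathbf q|\ge1$, so $\|\Psi\|$ is continuous in $v\in[1,v_0]$ by dominated convergence. The substitution $\mathbf p=\mathbf v+\mu\mathbf q$ gives $\Omega=(v^2-|\mathbf p|^2)/M$.

We conclude that, **if $a$ is not an even integer, $v\le v_0$, $\xi\to\infty$ and (3.9) holds,**

$$f(\mathbf v)\sim C_{a,d}^2\,h^{2a}J(v),\qquad J(v)=\int_{|\mathbf p|<1}\frac{d\mathbf p}{|\mathbf v-\mathbf p|^{2a+2d}\,(v^2-|\mathbf p|^2)^2}.\tag{3.10}$$

This has the form of a first-order amplitude, squared and summed over the Fermi ball. It describes the momenta generated by the singularity of the potential at the origin.

As $v\to1$, we have $\Omega\to-q_1$, and integrating over $\mathbf q_\perp$ gives

$$J(v)\sim\frac{J_0}{(v-1)^{\beta+1}},\qquad\beta=2a+d+1,\qquad J_0=\frac{\pi^{(d-1)/2}\,\Gamma(\beta/2)}{4(\beta+1)\,\Gamma(a+d)}.\tag{3.11}$$

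For $a=d=1$, the right side of (3.10) behaves as $h^2/(20\pi^2(v-1)^5)$ near $v=1$, and as $2h^2/(\pi^2v^8)$ for large $v$. The latter power agrees with the $p^{-4}$ tail of the even wavefunctions found in [8].

## 4. Fermions outside the moving edge

### 4.1. Their mean number

We consider $N_{\rm out}(t)=\int_{v>v_*}f\,d\mathbf v$. By (3.8), the range $v\ge v_0$ contributes $O(h^{2a})$.

For $\xi\ge1$ and $v\le v_0$, we have $\mu\ge w\xi$ and $\mu\gtrsim w+r_*^a\gtrsim\lambda^a$. The bound (3.8) then gives $w^df\lesssim\xi^{-2a-d}$, which is integrable. For $0\le\xi\le1$, the quantity $w^df$ is bounded, because (3.6) holds along every convergent sequence. Dominated convergence yields

$$\left(\frac w{v_*}\right)^{d-1}N_{\rm out}\to S_d\int_0^\infty\mathcal A_W(\xi)\,d\xi.$$

This limit is positive. Suppose that it vanishes. Then the Fourier transform of $k_1\mapsto e^{i\Phi}$ is supported on the positive half-line for almost every $\mathbf k_\perp$, and by continuity for $\mathbf k_\perp=0$. This function thus extends to a non-constant bounded analytic function in the upper half-plane, continuous and of unit modulus on the axis. Schwarz reflection, and Hopf's lemma for the logarithm of its modulus, give $\partial_{k_1}\Phi>0$ everywhere on the axis. This contradicts the vanishing of $W$ at its minimum.

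**In the late regime** we therefore have

$$N_{\rm out}\sim S_d\left(\frac2{h^a}\right)^{(d-1)/(a+1)}\int_0^\infty\mathcal A_{W_\sigma}(\xi)\,d\xi.\tag{4.1}$$

The value $\sigma=0$ corresponds to the question raised in [2].

In the early regime we insert (3.7). Exchanging the integrations gives

$$\int_0^\infty\mathcal A_W\,d\xi=\left(\frac{\alpha_\parallel}{\alpha_\perp}\right)^{(d-1)/2}\frac{2\,\omega_{d-1}}{(d+1)(2\pi)^{d-1}}\int_0^\infty z^{(d+1)/2}{\rm Ai}(z)^2\,dz.$$

The last integral follows from [10, §9.11]:

$$\int_0^\infty z^{n-1}{\rm Ai}(z)^2\,dz=\frac{2\,\Gamma(n)}{\sqrt\pi\;12^{(2n+5)/6}\,\Gamma((2n+5)/6)}\qquad(n>0).$$

**In the early regime** we thus obtain

$$N_{\rm out}\sim\frac{2^{3-d}}{12^{(d+8)/6}\,\Gamma(d/2)\,\Gamma((d+8)/6)}\left(\frac{v_*}w\sqrt{\frac{\alpha_\parallel}{\alpha_\perp}}\right)^{d-1}.\tag{4.2}$$

For $d=1$ this equals $1/(3\pi\sqrt3)$. The harmonic value of [2] therefore holds for every $a>1$ until the time $t_*$. In any dimension, (4.2) implies

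$$N_{\rm out}\asymp N^{\frac{2(d-1)}{3d}}\left(\frac tT\right)^{\frac{(d-1)(a-2)}{3(a-1)}}\qquad(T\lesssim t\ll t_*).\tag{4.3}$$

For $d\ge2$, the number of fermions outside the edge thus grows with time if $a>2$, and decays if $1<a<2$.

### 4.2. The farthest fermion

Let $d\ge2$, and let $a$ not be an even integer. The farthest fermion lies at distance $v_{\max}\,p_Ft$ from the origin. We introduce the scale

$$\mu_N=\left(\frac{S_d\,C_{a,d}^2\,J_0}\beta\,h^{2a}\right)^{1/\beta},\qquad\kappa=\lim\frac{v_*-1}{\mu_N}.\tag{4.4}$$

Since $d\ge2$, we have $\mu_N\gg h^{a/(a+1)}$.

The reduced velocities form a determinantal point process [11]. Its kernel is

$$\mathcal K(\mathbf v,\mathbf v')=(2\pi h)^{-d}\,\langle\Pi e_{\mathbf v},\Pi e_{\mathbf v'}\rangle,$$

where $\Pi$ projects onto the occupied states. The probability that a region is empty is $\det(1-\mathcal K)$, with $\mathcal K$ restricted to that region and $0\le\mathcal K\le1$. In particular ${\rm Prob}(v_{\max}\le v_*)\le e^{-N_{\rm out}}$, which tends to zero.

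Suppose that $\kappa<\infty$, fix $z>\kappa$, and consider the region $v>1+z\mu_N$. There $\delta\gtrsim\mu_N\gtrsim r_*^a$. Moreover $\xi\to\infty$, because $w\asymp h^{a/(a+1)}$ in the late regime and $w\ll r_*^a$ in the early one. Equations (3.8), (3.10) and (3.11) give

$${\rm tr}\,\mathcal K\to z^{-\beta}.$$

More precisely, write $\mathbf v=(1+z_1\mu_N)\mathbf e$. By Scheffé's lemma, the measure $f\,d\mathbf v$ converges in total variation to $\beta z_1^{-\beta-1}dz_1\,d\mathbf e/S_d$ on $z_1>z$.

Next, we have

$${\rm tr}\,\mathcal K^2=\iint f(\mathbf v)f(\mathbf v')\,Q^2\,d\mathbf v\,d\mathbf v',$$

where $Q\le1$ is the modulus of the overlap of the normalised vectors $\Pi e_{\mathbf v}$ and $\Pi e_{\mathbf v'}$. Recall that $\Pi e_{\mathbf v}=e_{\mathbf v}P1$. By (b) and (c), each normalised vector is its phase factor times a function that converges in $L^2$ in the variable $\mathbf k=\mu_N\mathbf x/h$.

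The quadratic phases cancel in the overlap, leaving the factor $\exp(i(\mathbf v'-\mathbf v)\cdot\mathbf k/\mu_N)$. For distinct directions its frequency diverges, so $Q\to0$ by the Riemann–Lebesgue lemma. Almost all pairs of directions are distinct when $d\ge2$. Hence ${\rm tr}\,\mathcal K^2\to0$, and $\ln\det(1-\mathcal K)=-{\rm tr}\,\mathcal K+o(1)$.

We conclude that, **for $\kappa<\infty$,**

$${\rm Prob}\,(v_{\max}\le1+z\mu_N)\to\begin{cases}\exp(-z^{-\beta})&(z>\kappa),\\[2pt]0&(z<\kappa).\end{cases}\tag{4.5}$$

If $\kappa=\infty$, then (3.8) bounds the mean number of fermions beyond $v_*+wh^{-\varepsilon}$ by a constant times

$$h^{2a}(v_*-1)^{-\beta}+w^{1-d}h^{\varepsilon(m-1)}+h^{2a}.$$

This tends to zero for large $m$. In that case $0<v_{\max}-v_*<wh^{-\varepsilon}$ with probability tending to one, for every $\varepsilon>0$.

For $a\le1$ we always have $\kappa=0$. For $a>1$, the parameter $\kappa$ is finite and positive when $t$ is of the order of

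$$t_{\rm halo}=T\,h^{-2(a-1)/\beta},\qquad T\ll t_{\rm halo}\ll t_*.$$

Before this time the farthest fermion stays with the front. After it, the farthest fermion belongs to the halo and obeys a pure Fréchet law. This contrasts with the Gumbel law found for the harmonic trap in dimension $d\ge2$ [12].

## 5. Discussion

The late-time profile (1.1) is the inner part of a larger structure. For $a>1$, it describes the bulk as soon as $t\gg T$, but it reaches the front only for $t\gg t_*$, where

$$\frac{t_*}T\asymp N^{(a-1)/((a+1)d)}.$$

An image taken at a fixed expansion ratio therefore shows an Airy front when $N$ is large, whatever the value of $a>1$. Observing the higher-order edge of [7] requires an expansion ratio that grows with $N$. Unless $a$ is an even integer, the singularity at the centre of the trap also produces a halo, which eventually sets the radius of the cloud for $d\ge2$.

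Some questions are not settled here. We have not obtained rates of convergence. In the early regime, the Airy tail hands over to the halo in a window where $\xi$ is large but (3.9) fails, and there we only have the upper bound (3.8). Times $t\ll T$, times $t\le2T$ for $a\le1$, hard walls, and the law of the farthest fermion for even $a$ are also outside our results.

## Appendix A. Integration by parts in the forbidden region

The following iteration is a form of the usual elliptic parametrix construction. Write $G=g+R$, with $R$ continuous. Let $U_0\in C_c^\infty$, and suppose that $g$ is smooth near the support of $U_0$, with $g-1\ge M/2$ on that support. In this appendix $M$ is any positive number. Define

$$U_{j+1}(E)=-D\,\frac{U_j(E)}{g-E}.$$

The eigenvalue equation gives $\langle\phi_n,(g+R+D-E_n)U\rangle=0$ for every test function $U$. Taking $U=U_j/(g-E_n)$ and iterating, we get

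$$\langle\phi_n,U_0\rangle=\langle\phi_n,U_m(E_n)\rangle-\sum_{j<m}\Big\langle\phi_n,\frac{R\,U_j(E_n)}{g-E_n}\Big\rangle.\tag{A.1}$$

These functions of $E$ are analytic for ${\rm Re}\,E<1+M/4$, where

$$|g-E|\gtrsim g-1+|1-E|.$$

To sum over $n$, let $Z(E)$ be an analytic $L^2$-valued function on this half-plane, such that

$$\|Z(E)\|\le Z_0\,\tau(E),\qquad\tau(E)=(1+|1-E|/M)^{-1/2}.$$

We have $Z(E_n)=\int_{-\infty}^1\mathbb I(E<E_n)Z'(E)\,dE$. Minkowski's and Bessel's inequalities, followed by Cauchy's estimate on discs of radius $(M+1-E)/8$, give

$$\Big(\sum_n|\langle\phi_n,Z(E_n)\rangle|^2\Big)^{1/2}\le\int_{-\infty}^1\|Z'(E)\|\,dE\lesssim Z_0.\tag{A.2}$$

As a first application, take $R=0$. Suppose that, for some length $l\le1$, we have on the support of $U_0$

$$G-1\ge M,\qquad|\partial^\gamma G|\lesssim(G-1)\,l^{-|\gamma|}\quad(|\gamma|\ge1),\qquad|\partial^\gamma U_0|\lesssim l^{-|\gamma|}.$$

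Then, for every $m$,

$$\|PU_0\|\lesssim\theta^m\,{\rm Vol}({\rm supp}\,U_0)^{1/2},\qquad\theta=\frac{h\sqrt{1+M}}{lM}.\tag{A.3}$$

This is trivial for $\theta\ge1$. For $\theta<1$, we use $|\mathbf u|\le\sqrt G$ and $s\lesssim1/l$. Each step of the iteration multiplies the bounds on all derivatives by at most a constant times

$$\frac{h\sqrt G/l+h^2/l^2}{|G-E|}\lesssim\theta\,\tau(E).$$

Equations (A.1) and (A.2) then give (A.3).

## Appendix B. Derivation of the estimate (c)

We return to $M=v^2-1$, and put $\nu=r/\ell_c$. By (2.3), we have $s\ell_c\lesssim c_0\min(\mu,1)$. For small $c_0$ it follows that, on the ball $|\mathbf x|\le\ell_c$,

$$\big||\mathbf u|^2-v^2\big|+|\mathbf x|^a\le\frac M2,\qquad\big|\partial^\gamma|\mathbf u|^2\big|\lesssim M\ell_c^{-|\gamma|}\quad(|\gamma|\ge1).$$

If $\nu>1/2$, then $\mu\le1$ for small $h$, and $\|\chi_c\|\lesssim\ell_c^{d/2}\lesssim\Lambda$. We may therefore assume that $K\nu\le1/2$, where $K\ge1$ is fixed.

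We use (A.1) with

$$U_0=\chi_c,\qquad R=|\mathbf x|^a\chi(\mathbf x/Kr).$$

Let $\varrho=Kr+|\mathbf x|$. On the ball we have $\varrho\le2\ell_c$ and $\varrho^a\lesssim M$. The derivatives of $|\mathbf x|^a-R$ are $O(\varrho^{a-|\gamma|})$, uniformly in $K$. Hence

$$\Big|\partial^\gamma\frac1{g-E}\Big|\lesssim\frac1{|g-E|}\Big(\ell_c^{-|\gamma|}+\frac{\varrho^a}M\varrho^{-|\gamma|}\Big).$$

The coefficients of $D$ obey $h|\mathbf u|/M\lesssim r$, $h^2/M\le r^2$ and $hs/M\lesssim\nu$. Induction with Leibniz's rule gives, for $j\ge1$,

$$|\partial^\gamma U_j|\lesssim\tau(E)\left[\nu^j\ell_c^{-|\gamma|}+\frac{\varrho^a}M\Big(\frac r\varrho\Big)^j\varrho^{-|\gamma|}\right].\tag{B.1}$$

We now estimate the terms of (A.1). Take $m\ge a+d/2+3$. Since $M/\ell_c^a\lesssim\nu^{-2}$, the bound (B.1) gives

$$\|U_m\|\lesssim\tau\,\big(\nu^m\ell_c^{d/2}+\Lambda K^{a+d/2-m}\big)\lesssim\tau\,\Lambda\,(\nu+K^{-1}).$$

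On the support of $R$ we have $U_0=1$. There, both $U_j$ for $j\ge1$ and $(g-v^2)/M$ are $O_K(\nu^{\min(a,1)})$. Also $\|R\|/M\lesssim K^{a+d/2}\Lambda$. Applying (A.2) to each error term, we obtain, in $L^2$ norm,

$$P\chi_c=-(v^2-\tilde H)^{-1}PR+\Lambda\left[O(K^{-1})+O_K\big(\nu^{\min(a,1)}\big)\right].\tag{B.2}$$

Since $\|(v^2-\tilde H)^{-1}P\|\le1/M$, the choice $K=1$ proves that $\|P\chi_c\|\lesssim\Lambda$.

Now let $\nu\to0$, and let $v$ have a finite limit. In the variable $\mathbf k=\mathbf x/r$, the operator $(\tilde H-1)/M$ converges on test functions to $1-\Omega(-i\nabla_{\mathbf k})$. Indeed, the potential contributes $O(\nu^a)$, and the terms containing $s$ contribute $O(\nu)$. The limit has no eigenvalues, so the fact recalled in section 3.1 applies.

The first term of (B.2), rescaled as in (c), therefore converges to the function with Fourier transform

$$-\,\mathbb I(\Omega\ge1)\,\Omega^{-1}\hat R_K,\qquad R_K=|\mathbf k|^a\chi(\mathbf k/K).$$

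The inequality $\Omega\ge1$ implies $|\mathbf q|\ge1$. Away from $\mathbf q=0$, the Fourier transform of $|\mathbf k|^a$ is $(2\pi)^dC_{a,d}|\mathbf q|^{-a-d}$ [13]. For large $n$ we have

$$\|\Delta^n(|\mathbf k|^a-R_K)\|=O(K^{a+d/2-2n}),$$

so $\hat R_K$ converges to that transform in $L^2(|\mathbf q|\ge1)$. Letting $h\to0$, and then $K\to\infty$, gives (2.9).

## Appendix C. Derivation of the estimates (a) and (b)

Let $v\le v_0$. We first bound the derivatives of $G$. If $|\mathbf y|\le l\le1$, $|\mathbf x|\gtrsim l$ and $|\delta|\lesssim b(l)$, then

$$|\partial^\gamma G|\lesssim b(l)\,l^{-|\gamma|}\qquad(|\gamma|\ge1).\tag{C.1}$$

For $l\le r_*/2$, this follows from (2.4), because $\nabla B(0)=0$ and the higher derivatives of $B$ are $O(r_*^{a-|\gamma|})$. For $l>r_*/2$, it follows from $|\mathbf x|\asymp l$, $b(l)\asymp l^a$ and $s\lesssim l^{a-1}$. In addition, $|\partial^\gamma G|\lesssim G$ wherever $|\mathbf x|\gtrsim1$, for any $v$.

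Set $l_j=2^jK\ell$, and decompose $1-\chi(\mathbf y/K\ell)$ into the pieces

$$\chi(\mathbf y/l_j)-\chi(\mathbf y/l_{j-1})\qquad(j\ge1).$$

Suppose that $G-1\gtrsim b(l_j)$ and $|\mathbf x|\gtrsim l_j$ on the $j$th piece. We apply (A.3) with $l=\min(l_j,1)$. This gives

$$\theta\lesssim\frac\eta{2^jK}\quad(l_j\le1),\qquad\theta\lesssim h\,l_j^{-a/2}\quad(l_j>1).$$

For large $m$, the pieces therefore contribute in total at most a constant times

$$\ell^{d/2}\eta^mK^{d/2-m}+h^m.\tag{C.2}$$

Since $h\lesssim\eta\ell$, the last term is both $o(\ell^{d/2})$ and $O(\ell^{d/2}\eta^m)$.

The same bound holds if each piece is multiplied by $1-\chi_c$, provided that $\ell_c\gtrsim\ell+r_*$. On the support of this factor the condition $|\mathbf x|\gtrsim l_j$ holds automatically, and its derivatives only meet pieces with $l_j\lesssim\ell_c$.

**Estimate (a).** For large $K$, the first bound in (2.5) gives $G-1\gtrsim b(l_j)$. If $r_*/\ell$ is bounded, then $|\mathbf x|\gtrsim l_j$ for large $K$, and (C.2) proves the claim.

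If $r_*/\ell\to\infty$, then $|\delta|\ll r_*^a$. Hence $\mu\sim v_*-1$ and $\ell_c\asymp r_*$, with $\ell_c\le r_*/2$ for small $c_0$. For small $h$ we can write

$$1-\chi(\mathbf y/K\ell)=\chi_c+(1-\chi_c)\big(1-\chi(\mathbf y/K\ell)\big).$$

The second term is bounded by (C.2). For the first, we have $r\lesssim\ell\, b(\ell)/r_*^a\ll\ell$. Estimate (c) then gives

$$\|P\chi_c\|\lesssim\ell^{d/2}(\ell/r_*)^a=o(\ell^{d/2}).$$

**Estimate (b).** For $v\le v_0$ we have $\ell_c\asymp\ell+r_*$. Take $K=1$, include the central piece $\chi(\mathbf y/\ell)$ as $j=0$, and multiply all pieces by $1-\chi_c$. The second bound in (2.5) gives $G-1\gtrsim b(l_j)$ for every $j\ge0$, and (C.2) proves the claim.

For $v\ge v_0$, with $v_0$ large, we have $\ell_c=c_0$. Either $|\mathbf u|\ge v/2$ or $s_0|\mathbf x|\ge v/2$, so

$$G-1\gtrsim(v+|\mathbf x|)^{\min(a,2)}.$$

We apply (A.3) with $l=1$ to a dyadic decomposition of $1-\chi_c$ in $|\mathbf x|$. On the $j$th piece, $\theta\lesssim h\,(v+2^j)^{-\min(a,2)/2}$. Taking a sufficiently high power of $\theta$ and summing over $j$ gives $O((h/v)^m)$ for any prescribed $m$.

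## References

[1] D. S. Dean, P. Le Doussal, S. N. Majumdar and G. Schehr, *Wigner function of noninteracting trapped fermions*, arXiv:1801.02680.

[2] J. M. Luck and P. L. Krapivsky, *Expansion of a free Fermi gas released from an isotropic trapping potential*, arXiv:2607.18007.

[3] D. S. Dean, P. Le Doussal, S. N. Majumdar and G. Schehr, *Universal ground state properties of free fermions in a d-dimensional trap*, EPL **112**, 60001 (2015).

[4] A. Deleporte and G. Lambert, *Universality for free fermions and the local Weyl law for semiclassical Schrödinger operators*, arXiv:2109.02121.

[5] D. S. Dean, P. Le Doussal, S. N. Majumdar and G. Schehr, *Nonequilibrium dynamics of noninteracting fermions in a trap*, arXiv:1902.02594.

[6] G. Gouraud, *Quantum propagating front and the edge of the Wigner function*, arXiv:2401.17078.

[7] P. Le Doussal, S. N. Majumdar and G. Schehr, *Multicritical edge statistics for the momenta of fermions in non-harmonic traps*, arXiv:1802.06436.

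[8] M. Belloni and R. W. Robinett, *Less than perfect quantum wavefunctions in momentum-space: How φ(p) senses disturbances in the force*, arXiv:1010.4244.

[9] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis* (Academic Press, 1980).

[10] F. W. J. Olver *et al.* (eds), *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010).

[11] A. Soshnikov, *Determinantal random point fields*, Russian Math. Surveys **55**, 923 (2000).

[12] D. S. Dean, P. Le Doussal, S. N. Majumdar and G. Schehr, *Statistics of the maximal distance and momentum in a trapped Fermi gas at low temperature*, arXiv:1612.03954.

[13] I. M. Gel'fand and G. E. Shilov, *Generalized Functions*, vol. 1 (Academic Press, 1964).
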